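\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Random potentials determined by their density of states]
{On random potentials determined by their integrated density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Anderson model is the operator $H=-\Delta+V$ on $\ell^2(\Z^d)$, where the values
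of the potential $V$ are independent with a common law $\mu$. Its integrated density
of states is
\[N(E)=\e\langle\delta_0,1_{(-\infty,E]}(H)\delta_0\rangle\,,\qquad E\in\R\,.\]
We study the inverse problem of recovering $\mu$ from $N$ and we prove that:

1) in every dimension, $N$ determines $\mu$, with no moment or regularity assumption
and with an explicit stability estimate;

2) in dimension one, among the laws whose support has an isolated lowest point, $\mu$
is determined by the values of $N$ in an arbitrarily small neighborhood of the bottom
of the spectrum.

In the second case, which covers all finitely supported laws, it is even enough to
know the Lifshitz tail up to a relative error smaller than every power of the distance
to the spectral edge.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider independent real random variables $V_x$, $x\in\Z^d$, with common law $\mu$,
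and the Anderson Hamiltonian on $\ell^2(\Z^d)$,
\[(H\psi)(x)=\sum_{|y-x|=1}\big(\psi(x)-\psi(y)\big)+V_x\psi(x)\,.\]
Its density of states is the probability measure $\nu$ defined by
$\int f\,d\nu=\e\langle\delta_0,f(H)\delta_0\rangle$, and its integrated density of
states is $N(E)=\nu(-\infty,E]$. Whatever $\mu$ is, the function $N$ is continuous,
and if $H_\Lambda=1_\Lambda H1_\Lambda$ is the restriction of $H$ to a cube $\Lambda$,
then
\begin{equation}\label{ids}
N(E)=\lim_{\Lambda\uparrow\Z^d}\frac1{|\Lambda|}\,
\#\{\mbox{eigenvalues of $H_\Lambda$ in }(-\infty,E]\}\,,\quad\mbox{a.s.,}
\end{equation}
see \cite{cl} and \cite{km}. A large literature describes how properties of $\mu$ are
reflected in $N$. We are concerned with the opposite direction: can two different
kinds of disorder produce the same distribution of energy levels?\\

\noindent{\bf Problem P.} {\it Does $N$ determine $\mu$?}\\

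There is an elementary partial answer. If $\mu$ has moments of all orders, then an
expansion of $H^n$ along closed paths shows that the $n$-th moment of $\nu$ is the
$n$-th moment of $\mu$ plus a polynomial in the lower ones. This settles Problem P
among the laws which are determined by their moments, but it leaves out laws with heavy
tails. It also uses the whole function $N$, so that it says nothing on the next
question, even for finitely supported laws.\\

\noindent{\bf Problem P'.} {\it Does the restriction of $N$ to a half-line
$(-\infty,a]$, such that $N(a)>0$, determine $\mu$?}\\

When $a$ is close to the bottom of the spectrum, the data of Problem P' consist only of
the Lifshitz tail. This exponentially small quantity is produced by large regions where
the potential is close to its minimum, and its logarithmic asymptotics do not depend on
how $\mu$ is distributed away from this minimum.

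In Section \ref{whole} we solve Problem P: the answer is positive for every law $\mu$
and in every dimension. More precisely, for each $T>0$, the Fourier transforms of $\mu$
and $\nu$ on $[-T,T]$ determine each other in a Lipschitz way, see Theorem
\ref{thmwhole}. In Section \ref{edge} we give a positive answer to Problem P' for
$d=1$, within the following class, see Theorem \ref{thmedge}.

\begin{definition}
We denote by $\mathscr{A}$ the set of probability measures on $\R$ whose support is
bounded below and has its minimum as an isolated point.
\end{definition}

\noindent This class contains the laws of all alloys with finitely many components and
all laws on $\Z_+$. Nothing is assumed on $\mu$ beyond the gap which follows its lowest
atom. The proof has three steps. We expand the Lifshitz tail to all orders, we show that
the coefficients determine certain analytic functions of the energy below the spectrum,
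and we read $\mu$ from these functions as the energy tends to $-\infty$. Section
\ref{more} contains some extensions and lists the cases of Problem P' which we do not
solve.\\

The inverse problem for the density of states goes back to Kotani \cite{ko} and to
Carmona and Kotani \cite{ck}, who studied which densities of states can be realized by
{\it stationary} Schr\"odinger operators and Jacobi matrices. In that generality the law
of the potential is not unique, since for instance a reflection of the lattice preserves
$N$. For independent potentials, we know of no earlier uniqueness result other than the
moment argument recalled above. The continuity of the direct map $\mu\mapsto\nu$ was
quantified by Hislop and Marx \cite{hm} and by Shamis \cite{sh}. As in \cite{hm}, and as
in Lindeberg's method, we will change the law of the potential one site at a time. The
counting of nodes by means of a phase in Section \ref{edge} goes back to Schmidt
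\cite{sc}. The periodic modulation of one-dimensional Lifshitz tails was described by
Nieuwenhuizen and Luck \cite{nl} for random harmonic chains, and Proposition \ref{tail}
is a rigorous formula of this type, accurate to all orders. Exact values of $N$ for
Bernoulli potentials can be found in \cite{sa}.

\section{When $N$ is known on the whole real line.}\label{whole}

\subsection{Changing one value of the potential.}

The trace of the exponential of a matrix is an integral transform in any coupling
parameter, an idea due to Bessis, Moussa and Villani \cite{bmv}. We need the following
version for a single diagonal entry. Its point is that the bound on the kernel does not
involve the block $B$.

\begin{lemma}\label{rankone}
Let $B$ be a Hermitian $m\times m$ matrix and $b\in\C^m$. For $v\in\R$, set
\[H_v=\begin{pmatrix}v&b^*\\ b&B\end{pmatrix}.\]
There is a continuous function $k$ on $[0,\infty)^2$, which does not depend on $v$, such
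that $|k|\le\|b\|^2$ and for all $t\ge0$,
\begin{equation}\label{trace}
\Tr e^{itH_v}=\Tr e^{itB}+e^{itv}-t\int_0^te^{isv}k(s,t-s)\,ds\,.
\end{equation}
\end{lemma}
\begin{proof}
For $s\ge0$, define a bounded operator $G_s$ on $L^2([0,1];\C^m)$ by
\[(G_sf)(u)=iBf(u)-s\,b\int_0^ub^*f(u')\,du'\,.\]
Then $\re\langle f,G_sf\rangle=-\frac s2\big|\int_0^1b^*f\big|^2\le0$, so that
$\|e^{\tau G_s}\|\le1$ for $\tau\ge0$. Regarding $b$ as a constant function, set
$k(s,\tau)=\int_0^1b^*(e^{\tau G_s}b)(u)\,du$. This function is continuous and bounded
by $\|b\|^2$.

Let $\lambda>0$ and $F=F(\lambda)=b^*(\lambda-iB)^{-1}b$, and note that $\re F\ge0$. The
function $f(u)=e^{-sFu}(\lambda-iB)^{-1}b$ satisfies
\[((\lambda-G_s)f)(u)=e^{-sFu}b+(1-e^{-sFu})b=b\,.\]
Therefore $\int_0^\infty e^{-\lambda\tau}k(s,\tau)\,d\tau=\int_0^1b^*f=(1-e^{-sF})/s$ for
$s>0$, and Frullani's formula gives
\[\int_0^\infty e^{-\lambda t}\int_0^te^{isv}k(s,t-s)\,ds\,dt
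=\int_0^\infty e^{-(\lambda-iv)s}\,\frac{1-e^{-sF}}s\,ds
=\log\frac{\lambda-iv+F}{\lambda-iv}\,.\]
By the Schur complement formula,
$\lambda-iv+F=\det(\lambda-iH_v)/\det(\lambda-iB)$. Differentiating with respect to
$\lambda$, we find that the Laplace transform of $-t\int_0^te^{isv}k(s,t-s)\,ds$ is
\[\Tr(\lambda-iH_v)^{-1}-\Tr(\lambda-iB)^{-1}-(\lambda-iv)^{-1}\,.\]
This is also the Laplace transform of $\Tr e^{itH_v}-\Tr e^{itB}-e^{itv}$, which proves
(\ref{trace}).
\end{proof}

In the rest of this section, $\mu_1$ and $\mu_2$ are arbitrary probability measures on
$\R$, and we write $\hat\mu(t)=\int e^{itv}\mu(dv)$.

\begin{proposition}\label{finite}
Let $A$ be a Hermitian $n\times n$ matrix with zero diagonal and set
$\sigma^2=n^{-1}\Tr A^2$. For $j=1,2$, let $\Phi_j(t)=n^{-1}\e\Tr e^{it(A+V^{(j)})}$,
where $V^{(j)}$ is a diagonal matrix with independent entries of law $\mu_j$. Then for
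all $t\ge0$,
\begin{equation}\label{volterra}
\big|(\Phi_1-\Phi_2)(t)-(\hat\mu_1-\hat\mu_2)(t)\big|
\le\sigma^2\,t\int_0^t|(\hat\mu_1-\hat\mu_2)(s)|\,ds\,.
\end{equation}
\end{proposition}
\begin{proof}
Change the laws of the diagonal entries from $\mu_2$ to $\mu_1$, one after the other.
This writes $n(\Phi_1-\Phi_2)(t)$ as a sum of $n$ differences. In the difference which
corresponds to the index $x$, condition on all the other diagonal entries and apply
Lemma \ref{rankone}, with $\|b\|^2=\sum_y|A_{xy}|^2$. The term $\Tr e^{itB}$ cancels and
the conditional difference equals
\[(\hat\mu_1-\hat\mu_2)(t)-t\int_0^t(\hat\mu_1-\hat\mu_2)(s)\,k(s,t-s)\,ds\,,\]
where $k$ is random but $|k|\le\sum_y|A_{xy}|^2$. It remains to take expectations and to
average over $x$.
\end{proof}

\subsection{From the density of states to the single site law.}

\begin{theorem}\label{thmwhole}
Let $d\ge1$ and let $\nu_1$ and $\nu_2$ be the densities of states of the Anderson
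models on $\Z^d$ with single site laws $\mu_1$ and $\mu_2$. Then for all $T>0$,
\begin{equation}\label{stability}
e^{-2dT^2}\sup_{|t|\le T}|\hat\mu_1-\hat\mu_2|\le\sup_{|t|\le T}|\hat\nu_1-\hat\nu_2|
\le(1+2dT^2)\sup_{|t|\le T}|\hat\mu_1-\hat\mu_2|\,.
\end{equation}
In particular, $\nu_1=\nu_2$ if and only if $\mu_1=\mu_2$.
\end{theorem}
\begin{proof}
We have $H_\Lambda=2d+A+V$, where $-A$ is the adjacency matrix of $\Lambda$. So
Proposition \ref{finite} applies with $\sigma^2\le2d$. From (\ref{ids}) and dominated
convergence, $\Phi_j(t)$ tends to $e^{-2idt}\hat\nu_j(t)$ as $\Lambda\uparrow\Z^d$, and
(\ref{volterra}) passes to the limit. Since $D=|\hat\mu_1-\hat\mu_2|$ and
$|\hat\nu_1-\hat\nu_2|$ are even functions, the second inequality in (\ref{stability})
follows at once. Moreover, if $\varepsilon$ is the middle term of (\ref{stability}), then
\[D(t)\le\varepsilon+2dT\int_0^tD(s)\,ds\,,\qquad0\le t\le T\,,\]
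and the first inequality follows from Gronwall's lemma.
\end{proof}

\noindent Thus $\hat\nu_1=\hat\nu_2$ on $[-T,T]$ if and only if $\hat\mu_1=\hat\mu_2$ on
the same interval. This can be compared with Simon's local Borg-Marchenko theorem
\cite{si} for deterministic potentials. Since weak convergence of probability measures
amounts to locally uniform convergence of their Fourier transforms, we also obtain:

\begin{corollary}
The map $\mu\mapsto\nu$ is a homeomorphism from the set of probability measures on $\R$
onto its image, for the weak topology.
\end{corollary}

\section{When $N$ is known near the bottom of the spectrum.}\label{edge}

In this section, $d=1$ and $\mu\in\mathscr{A}$. A translation of $\mu$ translates $N$,
so we take the minimum of the support of $\mu$ to be $0$. We set $p=\mu(\{0\})>0$ and we
fix $\delta>0$ such that $\mu(0,\delta)=0$. Energies will be written as
\[E_L=2-2\cos\theta\,,\qquad\theta=\pi/L\,,\]
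so that $E_L\sim\pi^2/L^2$ as $L\to\infty$. If $p=1$, then $N(E_L)=1/L$ for $L>1$. We
leave this case aside until Theorem \ref{thmedge} and assume that $p<1$.

\subsection{The phase recursion.}

Set $x_0=0$, let $x_1<x_2<\dots$ be the positive sites where the potential does not
vanish, and put $\ell_j=x_j-x_{j-1}$ and $v_j=V_{x_j}$. All these variables $\ell_j,v_j$
are independent, $v_j\ge\delta$ has law $\mu(\,\cdot\,|\,(0,\infty))$, and
\begin{equation}\label{geom}
\p(\ell_j\ge x)=p^{\lceil x\rceil-1}\,,\qquad x>0\,.
\end{equation}
For $L>1$ and $v>0$, let $T_v$ be the increasing homeomorphism of $\R$ which fixes each
point of $L\Z$ and satisfies $\cot(\theta T_v(y))=\cot(\theta y)+v/\sin\theta$ elsewhere.
It follows from this definition that
\begin{equation}\label{Tprop}
T_v(y+L)=T_v(y)+L\,,\qquad T_v(y)\le y\,,\qquad T_v(L-T_v(y))=L-y\,.
\end{equation}
For an integer $\ell\ge1$, we set $f_{\ell,v}(y)=T_v(y+\ell)$.

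\begin{lemma}\label{rotation}
Let $y_0=0$ and $y_j=f_{\ell_j,v_j}(y_{j-1})$, $j\ge1$. Then almost surely,
\[N(E_L)=(1-p)\lim_{j\to\infty}\frac{y_j}{jL}\,.\]
\end{lemma}
\begin{proof}
Let $\psi(0)=0$, $\psi(1)=\sin\theta$ and
$\psi(x+1)=(2\cos\theta+V_x)\psi(x)-\psi(x-1)$ for $x\ge1$. Then there are $\rho_j>0$
such that
\begin{equation}\label{phase}
\psi(x_j+i)=\rho_j\sin(\theta(y_j+i))\,,\qquad0\le i\le\ell_{j+1}\,.
\end{equation}
Indeed, this is clear for $j=0$. If it holds for $j-1$ and $u=y_{j-1}+\ell_j$, then
\[(\psi(x_j),\psi(x_j+1))=\rho_{j-1}\big(\sin(\theta u),\,
\sin(\theta(u+1))+v_j\sin(\theta u)\big)\,,\]
which is a positive multiple of $(\sin(\theta y_j),\sin(\theta(y_j+1)))$, by definition
of $T_{v_j}$. Since $\theta<\pi$ and since $T_v$ preserves each interval $[kL,(k+1)L)$,
the number of nodes of $\psi$ between $0$ and $x_j$ is $y_j/L+O(1)$. By Sturm's
oscillation theorem, see Chap.~4 of \cite{te}, this is the number of eigenvalues of
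$H_{[1,x_j-1]}$ below $E_L$, up to a bounded error. We conclude from (\ref{ids}) and the
fact that $x_j/j\to1/(1-p)$.
\end{proof}

We now allow complex values of $L$, as well as $L=\infty$, that is $\theta=0$. When $L$ is
real, $0<y+\ell<L$ and the denominator below is positive, we have
\begin{equation}\label{complexf}
f_{\ell,v}(y)=\frac1\theta\arctan\frac{\sin\theta}{v+\sin\theta\cot(\theta(y+\ell))}\,.
\end{equation}
We take this formula as a definition for non-real $L$. Its limit at $L=\infty$ is
\[f^\infty_{\ell,v}(y)=\Big(v+\frac1{y+\ell}\Big)^{-1}.\]
Let $I=[0,1/\delta]$, $\Omega=\{y\in\C:\dist(y,I)\le1/4\}$ and $\beta=1/\delta+1/4$.

\begin{lemma}\label{contraction}
There are $q\in(0,1)$ and an integer $K>2\beta+1$, depending only on $\delta$, with the
following property. If $v\ge\delta$, $|L|\ge K$ and
$\dist(\ell,L\Z\setminus\{0\})\ge K$, then $(\ref{complexf})$ is holomorphic in
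$(\theta,y)$ and defines a $q$-Lipschitz map from $\Omega$ into itself. The same is true
for every $\ell\ge1$ when $L=\infty$.
\end{lemma}
\begin{proof}
Let $\dist(y,I)\le1/2$ and $u=y+\ell$, so that $\re u\ge1/2$. The derivative of
$f^\infty_{\ell,v}$ at $y$ is $(1+vu)^{-2}$, whose modulus is at most
$q_0=(1+\delta/2)^{-2}<1$. Since $f^\infty_{\ell,v}(I)\subset I$, the set
$f^\infty_{\ell,v}(\Omega)$ lies within distance $q_0/4$ of $I$.

For $K$ large, $\dist(u,L\Z\setminus\{0\})\ge K/2$. Apply the elementary bound
\[|\cot w-1/w|\le C\big(1+\dist(w,\pi\Z\setminus\{0\})^{-1}\big)\,,\qquad w\in\C\,,\]
to $w=\theta u$. As $|\theta|\le\pi/K$, we obtain $\sin\theta\cot(\theta u)=1/u+O(1/K)$.
Hence the denominator in (\ref{complexf}) has real part at least $\delta/2$, and
$f_{\ell,v}(y)=f^\infty_{\ell,v}(y)+O(1/K)$, with a constant which depends only on
$\delta$. By Cauchy's estimates, the derivatives also differ by $O(1/K)$ on the convex
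set $\Omega$. The result follows by taking $K$ large.
\end{proof}

\subsection{A quasi-analytic family of amplitudes.}

By Lemma \ref{contraction}, the limits
\begin{align*}
Y(L)&=\lim_{n\to\infty}f_{\ell_1,v_1}\circ\dots\circ f_{\ell_n,v_n}(0)\,,
&&\im L\ge K\ \mbox{ or }\ L=\infty\,,\\
Y^M(L)&=\lim_{n\to\infty}f_{\ell_1\wedge M,v_1}\circ\dots\circ
f_{\ell_n\wedge M,v_n}(0)\,,&&M+K\le|L|\le\infty\,,
\end{align*}
where $M$ is a positive integer, exist uniformly and belong to $\Omega$. The first one
is holomorphic in the half-plane $\im L>K$, and the second one is holomorphic in
$|L|>M+K$, including the point $\infty$. For $k\in\Z$, let us define
\[\lambda_k=\log(1/p)+2\pi ik\,,\qquad A_k(L)=\big(\e\,e^{\lambda_kY(L)}\big)^2\,,\qquad
A^M_k(L)=\big(\e\,e^{\lambda_kY^M(L)}\big)^2\,.\]
From now on, $C$ and $c$ are positive constants which may change from line to line. They
may depend on $p$, $\delta$ and $k$, but not on $L$, $M$ or the randomness.

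If $J$ is the first index such that $\ell_J>M$, then $Y^M$ differs from $Y^{M+1}$ and
from $Y$ by at most $\diam(\Omega)q^{J-1}$. Moreover
$\e\,q^{J-1}\le\sum_{j\ge1}q^{j-1}p^M$. Therefore, wherever both terms are defined,
\begin{equation}\label{close}
|A_k^{M+1}(L)-A_k^M(L)|\le Cp^M\quad\mbox{and}\quad|A_k(L)-A_k^M(L)|\le Cp^M\,.
\end{equation}
Write $A^M_k(L)=\sum_{j\ge0}a^M_{k,j}L^{-j}$. For $M\ge M_0=K+2$, Cauchy's estimates on
the circle $|L|=2M$ give, with $C$ independent of $j$,
\begin{equation}\label{cauchy}
|a^M_{k,j}|\le C(2M)^j\quad\mbox{and}\quad|a^{M+1}_{k,j}-a^M_{k,j}|\le Cp^M(2M)^j\,.
\end{equation}
In particular the limits $a_{k,j}=\lim_{M\to\infty}a^M_{k,j}$ exist. The series
$\sum_ja_{k,j}L^{-j}$ need not converge, but the next lemma shows that it determines
$A_k$. The argument is a form of the Watson-Nevanlinna uniqueness principle, see
\cite{so}.

\begin{lemma}\label{quasi}
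Let $k\in\Z$.
\begin{itemize}
\item[$(a)$] For each $r\ge1$, uniformly in $|L|\ge4M$, as $M\to\infty$,
\[A^M_k(L)=\sum_{j<r}a_{k,j}L^{-j}+O(M^{-r})\,.\]
\item[$(b)$] If two laws with the same $p$ and $\delta$ have the same coefficients
$a_{k,j}$, $j\ge0$, then they have the same function $A_k$ on the half-plane $\im L>K$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ For fixed $j$, (\ref{cauchy}) shows that $a^M_{k,j}-a_{k,j}$ is exponentially small
in $M$. It also shows that for $|L|\ge4M$,
\[\sum_{j\ge r}|a^M_{k,j}||L|^{-j}\le2C\Big(\frac{2M_0}{|L|}\Big)^r
+2C\sum_{m=M_0}^{M-1}p^m\Big(\frac{2m}{|L|}\Big)^r=O(M^{-r})\,.\]

$(b)$ Let $D$, $D^M$ and $d_j^M$ be the differences of $A_k$, $A_k^M$ and $a^M_{k,j}$
between the two laws. Since $d^m_j\to0$ as $m\to\infty$, (\ref{cauchy}) yields
$|d^M_j|\le C\sum_{m\ge M}p^m(2m)^j$. Set $\eta=\frac12\log(1/p)$. If $j\le\eta M$ and
$m\ge M$, then $(m/M)^j\le e^{j(m-M)/M}\le p^{-(m-M)/2}$, and hence
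\[|d^M_j|\le Cp^M(2M)^j\,,\qquad j\le\eta M\,.\]
Using the first bound of (\ref{cauchy}) for $j>\eta M$, we obtain
$|D^M(L)|\le C(p^M+2^{-\eta M})$ for $|L|\ge4M$. We now choose $M=\lfloor|L|/4\rfloor$
and use (\ref{close}). Since $D$ is bounded, this gives
\[|D(L)|\le Ce^{-c|L|}\,,\qquad\im L>K\,.\]
In particular $\int_\R(1+x^2)^{-1}\log|D(x+i(K+1))|\,dx=-\infty$. For a bounded
holomorphic function in a half-plane, this integral is finite unless the function
vanishes identically, see Chap.~III of \cite{ks}. So $D=0$.
\end{proof}

The half-line $L\in i(K,\infty)$ corresponds to small negative energies. We now move
along it, beyond the half-plane, towards $E=-\infty$.

\begin{lemma}\label{recover}
Two laws with the same $p$ and $\delta$, which have the same functions $A_k$, $k\in\Z$,
on the half-plane $\im L>K$, are equal.
\end{lemma}
\begin{proof}
Let $L=i\pi/\kappa$ with $0<\kappa<\pi/K$, so that $E_L=2-2\cosh\kappa$. Then
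(\ref{complexf}) reads
\begin{equation}\label{hyper}
\sinh\kappa\coth(\kappa f_{\ell,v}(y))=v+\sinh\kappa\coth(\kappa(y+\ell))\,.
\end{equation}
Let $H^+$ be the restriction to $\{1,2,\dots\}$ of the operator whose potential equals
$v_{j+1}$ at $x_j$, $j\ge1$, and $0$ elsewhere, and set
\[g=g(\kappa)=\langle\delta_1,(H^+-2+2\cosh\kappa)^{-1}\delta_1\rangle\,.\]
Since the potential is nonnegative, $g$ is at most its value for the zero potential,
that is $0\le g\le e^{-\kappa}$.

Let $n\ge2$ and let $\psi$ be a nonzero solution of the corresponding difference
equation on $\{0,\dots,x_n\}$, at energy $E_L$, with $\psi(x_n)=0$. Then
$\psi(1)/\psi(0)$ is the analogue of $g$ for the restriction of $H^+$ to $[1,x_n-1]$, and
it tends to $g$ by strong resolvent convergence. On the other hand, reading $\psi$ from
right to left as in (\ref{phase}), we see that $\psi(x)$ is proportional to
$\sinh(\kappa(y+\ell_1-x))$ for $0\le x\le\ell_1$, where
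$y=f_{\ell_2,v_2}\circ\dots\circ f_{\ell_n,v_n}(0)$. Hence
$\psi(1)/\psi(0)=\cosh\kappa-\sinh\kappa\coth(\kappa(y+\ell_1))$. Using (\ref{hyper}) and
letting $n\to\infty$, we obtain $\sinh\kappa\coth(\kappa Y)=v_1+\cosh\kappa-g$, that is
\begin{equation}\label{explicit}
Y=\frac1{2\kappa}\log\frac{v_1+e^{\kappa}-g(\kappa)}{v_1+e^{-\kappa}-g(\kappa)}\,.
\end{equation}

We use (\ref{explicit}) to define $Y$, and thus $A_k$, for all $\kappa>0$. Since
$H^+\ge0$, the function $g$ is holomorphic near any $\kappa_0>0$, with a deterministic
bound. Hence, in a deterministic complex neighborhood of $\kappa_0$, the numerator and
the denominator in (\ref{explicit}) have real parts at least $\delta/2$, and their
difference is bounded. So $Y$ is holomorphic and uniformly bounded there, and $A_k$ is a
real analytic function of $\kappa\in(0,\infty)$. Consequently our two laws have the same
$A_k$ for all $\kappa>0$ and all $k\in\Z$.

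From (\ref{explicit}), $0\le Y\le(2\kappa)^{-1}\log(1+e^\kappa/\delta)$, which is bounded
for $\kappa\ge1$, and $2\kappa Y-\kappa\to-\log v_1$ as $\kappa\to\infty$. Fix $s\in\R$
and take $k=\lfloor s\kappa/\pi\rfloor$, so that $\lambda_k/(2\kappa)\to is$. As
$\re\lambda_k$ does not depend on $k$, dominated convergence gives
\[e^{-\lambda_k}A_k=\Big(\e\exp\Big(\frac{\lambda_k}{2\kappa}(2\kappa Y-\kappa)\Big)
\Big)^2\longrightarrow\big(\e\,v_1^{-is}\big)^2=\e\,(v_1v_2)^{-is}\,.\]
So the law of $v_1v_2$ is the same in both models. The positive numbers
$\e\,v_1^{-n}=(\e\,(v_1v_2)^{-n})^{1/2}$, $n\ge1$, are then the same too. They are the
moments of the bounded variable $1/v_1$, hence they determine the law of $v_1$. Together
with $p$, this determines $\mu$.
\end{proof}

\subsection{The Lifshitz tail to all orders.}

It remains to show that the coefficients $a_{k,j}$ can be read from $N$. The next result
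says that a long interval free of potential, of length $\ell$, carries an eigenvalue
below $E_L$ when $\ell+S\ge L$, where $S$ accounts for the penetration of the
eigenfunction on both sides of the interval.

\begin{proposition}\label{tail}
For $L$ large enough, $cp^L\le N(E_L)\le Cp^L$. Moreover, if $S$ is the sum of two
independent copies of the random function $Y^M$, then for $M$ large enough,
\begin{equation}\label{L1}
\int_{4M}^{8M}p^{-L}\Big|N(E_L)-(1-p)\,\e\,p^{\lceil L-S(L)\rceil-1}\Big|\,dL
\le Ce^{-cM}\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $M$ be large, $L\in[4M,8M]$ and $n=\lfloor p^{-M/2}\rfloor$. Set
$F=f_{\ell_n,v_n}\circ\dots\circ f_{\ell_1,v_1}$ and
\[W_-=\lfloor F(0)/L\rfloor\,,\qquad W_+=\lceil(F(\beta)-\beta)/L\rceil\,.\]
The map $F$ is increasing, it commutes with the translation by $L$, and it satisfies
$F(0)\ge LW_-\ge0$ and $F(\beta)\le\beta+LW_+$. Composing independent copies of $F$, we
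derive from Lemma \ref{rotation} and the law of large numbers that
\begin{equation}\label{bracket}
(1-p)\,\e(W_-)/n\le N(E_L)\le(1-p)\,\e(W_+)/n\,.
\end{equation}

We first reduce the problem to a single long interval. If $\ell\le L-K$, then
$f_{\ell,v}(\beta)\le\beta$ by Lemma \ref{contraction}, and in all cases
$f_{\ell,v}(\beta)\le\beta+\ell L$ by (\ref{Tprop}). Therefore
\[W_+\le\sum_{j=1}^n\ell_j1_{\{\ell_j>L-K\}}\,.\]
For $M<j\le n-M$, consider the disjoint events
\[G_j=\{L-K<\ell_j\le L+M\mbox{ and }\ell_i\le M\mbox{ for all }1\le i\le n,\ i\ne j\}\,,\]
and let $G$ be their union. If $\ell_j>L-K$ and $G$ does not occur, then $j$ is one of
the $2M$ excluded indices, or $\ell_j>L+M$, or $\ell_i>M$ for some $i\ne j$. So from
(\ref{geom}),
\begin{equation}\label{bad}
\frac1n\sum_{j=1}^n\e\big(\ell_j1_{\{\ell_j>L-K\}}1_{G^c}\big)
\le CLp^L\Big(\frac Mn+np^M\Big)\le Ce^{-cM}p^L\,.
\end{equation}

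Now fix $M<j\le n-M$ and extend the sequence $(\ell_i,v_i)$ to an i.i.d.~sequence indexed
by $\Z$. Let $Y_-$ and $Y_+$ be the copies of $Y^M(L)$ which are built respectively from
the sequences
\[(\ell_{j-1},v_{j-1}),\,(\ell_{j-2},v_{j-2}),\dots\quad\mbox{and}\quad
(\ell_{j+1},v_j),\,(\ell_{j+2},v_{j+1}),\dots\]
The variables $Y_-$, $Y_+$ and $\ell_j$ are independent. Set $S_j=Y_-+Y_+$ and
$\varepsilon=2\diam(\Omega)q^{M-1}$. We claim that on $G_j$,
\begin{equation}\label{claim}
W_-\ge1_{\{\ell_j\ge L-S_j+\varepsilon\}}\quad\mbox{and}\quad
W_+\le1_{\{\ell_j\ge L-S_j-\varepsilon\}}\,.
\end{equation}
To prove it, note first that Lemma \ref{contraction}, applied with $y=0$ and
$\ell=\lfloor L\rfloor-K$, gives by monotonicity
\begin{equation}\label{trap}
0\le T_v(u)\le\beta\,,\qquad0\le u\le L-K-1\,,\quad v\ge\delta\,.
\end{equation}
Start the recursion from $y_0\in\{0,\beta\}$, and write $u_i=y_{i-1}+\ell_i$ and
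$y_i=T_{v_i}(u_i)$. On $G_j$, we have $y_{j-1}\in\Omega$ and
$|y_{j-1}-Y_-|\le\varepsilon/2$, by contraction. The last identity of (\ref{Tprop}) shows
that $L-u_i=f_{\ell_{i+1},v_i}(L-u_{i+1})$, whence
\[L-u_j=Z(L-u_{j+M})\,,\quad\mbox{where}\quad
Z=f_{\ell_{j+1},v_j}\circ\dots\circ f_{\ell_{j+M},v_{j+M-1}}\,.\]
The map $Z$ is strictly increasing on $\R$. By (\ref{trap}), its innermost factor sends
$0$ and $K+1$ into $[0,\beta]$, so that $Z(0)$ and $Z(K+1)$ are both within
$\varepsilon/2$ of $Y_+$. We can then make three observations.
\begin{itemize}
\item If $\ell_j\ge L-S_j+\varepsilon$, then $L-u_j\le Z(0)$. Hence $u_{j+M}\ge L$, and
$y_n\ge L$.
\item If $\ell_j<L-S_j-\varepsilon$, then $L-u_j\ge Z(K+1)$. Hence $u_{j+M}\le L-K-1$, so
that $y_{j+M}\le\beta$ by (\ref{trap}), and $y_n\le\beta$.
\item In all cases $u_j\le L+M+\beta$. Hence $y_j\le L+\beta$ by (\ref{trap}), and
$y_n\le L+\beta$.
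\end{itemize}
The first one with $y_0=0$, and the other two with $y_0=\beta$, prove (\ref{claim}).

Since $S_j\le2\beta<K$, the inequality $\ell_j\ge L-S_j+\varepsilon$ implies that
$\ell_j>L-K$, and then $G$ can occur only through $G_j$. So (\ref{bracket}), (\ref{bad})
and (\ref{claim}) yield, for a copy $\ell$ of $\ell_1$ which is independent of $S=S(L)$,
\[\p(\ell\ge L-S+\varepsilon)-Ce^{-cM}p^L\le\frac{N(E_L)}{1-p}
\le\p(\ell\ge L-S-\varepsilon)+Ce^{-cM}p^L\,.\]
As $S$ is bounded, the first assertion follows from (\ref{geom}). It also follows that
the integrand in (\ref{L1}) is at most
\[Ce^{-cM}+C\,\p\big(\dist(L-S(L),\Z)\le\varepsilon\big)\,.\]
Finally $S$ is holomorphic and bounded in $|L|>2M$, so that with deterministic constants,
\begin{equation}\label{deriv}
S^{(i)}(L)=O(M^{-i})\,,\qquad4M\le L\le8M\,,\quad i\ge0\,.
\end{equation}
In particular $L\mapsto L-S(L)$ has derivative in $[1/2,2]$ on $[4M,8M]$. The set of
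$L$ in this interval such that $\dist(L-S(L),\Z)\le\varepsilon$ has therefore measure at
most $CM\varepsilon$, and (\ref{L1}) follows from Fubini's theorem.
\end{proof}

Fix a smooth function $\chi\ge0$ with compact support in $(4,8)$, not identically zero.
We separate the Fourier modes of the Lifshitz tail by means of the averages
\[I_k(M)=\frac1M\int N(E_L)\,e^{\lambda_kL}\chi(L/M)\,dL\,,\qquad k\in\Z\,.\]

\begin{lemma}\label{modes}
For all $k\in\Z$ and $r\ge1$, as $M\to\infty$,
\[I_k(M)=\frac{(1-p)^2}{p\lambda_k}\sum_{j<r}a_{k,j}M^{-j}\int x^{-j}\chi(x)\,dx
+O(M^{-r})\,.\]
\end{lemma}
\begin{proof}
The function $P(u)=p^{\lceil u\rceil}e^{\lambda_ku}$ is bounded and $1$-periodic, and its
mean value is $(1-p)/\lambda_k$. Set $h(L)=e^{\lambda_kS(L)}\chi(L/M)$. Since
$|e^{\lambda_kL}|=p^{-L}$, (\ref{L1}) gives
\[I_k(M)=\frac{1-p}{pM}\,\e\int P(L-S(L))\,h(L)\,dL+O(e^{-cM})\,.\]
Let $Q_0=P-(1-p)/\lambda_k$, and let $Q_{i+1}$ be the periodic primitive of $Q_i$ with
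mean zero. After $r$ integrations by parts,
\[\int Q_0(L-S(L))\,h(L)\,dL=(-1)^r\int Q_r(L-S(L))\,(\mathcal{D}^rh)(L)\,dL\,,\qquad
\mathcal{D}h=\Big(\frac h{1-S'}\Big)'\,.\]
By (\ref{deriv}), $\mathcal{D}^rh=O(M^{-r})$. Hence we may replace $P$ by its mean value
in the above expression of $I_k(M)$, at the cost of an error $O(M^{-r})$. Since
$\e\,h(L)=A^M_k(L)\chi(L/M)$, the result follows from Lemma \ref{quasi} $(a)$.
\end{proof}

\subsection{Identification of the single site law.}

\begin{theorem}\label{thmedge}
Let $\mu_1,\mu_2\in\mathscr{A}$, let $N_1$ and $N_2$ be the integrated densities of states
of the corresponding Anderson models on $\Z$, and let $E_*$ be the minimum of the support
of $\mu_1$. Assume that for every $r\ge1$,
\begin{equation}\label{flat}
\frac{N_2(E)}{N_1(E)}=1+O\big((E-E_*)^r\big)\,,\qquad\mbox{as }E\downarrow E_*\,.
\end{equation}
Then $\mu_1=\mu_2$. In particular, $\mu_1=\mu_2$ as soon as $N_1=N_2$ on a half-line
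$(-\infty,a]$ such that $N_1(a)>0$.
\end{theorem}
\begin{proof}
We may assume that $E_*=0$. For a law in $\mathscr{A}$, the continuous function $N$
vanishes up to the minimum of the support and, by Proposition \ref{tail} or by the
explicit formula when $p=1$, it is positive beyond it. So (\ref{flat}) implies that the
minimum of the support of $\mu_2$ is also $0$. Moreover $N(E_L)^{1/L}\to p$ in all cases,
so that both laws have the same mass $p$ at $0$. If $p=1$, we are done.

Otherwise, choose $\delta$ which is suitable for both laws. From (\ref{flat}) and
Proposition \ref{tail}, $p^{-L}|N_1(E_L)-N_2(E_L)|=O(L^{-r})$ for every $r$. Hence the two
averages $I_k(M)$ differ by $O(M^{-r})$ for every $r$. Since
$\int x^{-j}\chi(x)\,dx>0$, Lemma \ref{modes} shows that the two laws have the same
coefficients $a_{k,j}$, for all $k\in\Z$ and $j\ge0$. By Lemma \ref{quasi} $(b)$ they have
the same functions $A_k$, and by Lemma \ref{recover} they are equal.

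For the last assertion, $N_1(a)>0$ means that $a>E_*$, so that (\ref{flat}) holds.
\end{proof}

When the gap is large, the leading term of the Lifshitz tail is already enough.

\begin{corollary}
Assume that $\mu_1$ and $\mu_2$ are carried by $\{0\}\cup[2,\infty)$ and that both have an
atom at $0$. If $N_1(E)\sim N_2(E)$ as $E\downarrow0$, then $\mu_1=\mu_2$.
\end{corollary}
\begin{proof}
As above, the two laws have the same $p$, which we may assume to be less than $1$, and we
take $\delta=2$. The two averages $I_k(M)$ differ by $o(1)$, so that the coefficients
$a_{k,0}$ are the same. By (\ref{close}), $a_{k,0}=\e\,e^{\lambda_kS}$, where $S$ is now the
sum of two independent copies of $Y=Y(\infty)$. This variable satisfies
\[\frac1Y=v_1+\frac1{Y'+\ell_1}\,,\]
where $Y'\ge0$ is a copy of $Y$, and $Y'$, $\ell_1$ and $v_1$ are independent. In
particular $0<Y<1/2$ and $0<S<1$. The numbers $a_{k,0}$ are then the Fourier coefficients
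of the measure $p^{-s}\p(S\in ds)$ on $(0,1)$. They determine the law of $S$, and hence the
law of $Y$, by taking the square root of the Laplace transform. The law of $v_1$ follows
from $\e\,e^{-tv_1}=\e\,e^{-t/Y}/\,\e\,e^{-t/(Y'+\ell_1)}$, $t\ge0$.
\end{proof}

\section{Other models and other data}\label{more}

Proposition \ref{finite} does not use the geometry of $\Z^d$. Consider any sequence of
finite graphs with mean degrees at most $\sigma^2$, and add to their adjacency matrices an
independent potential of law $\mu$. Whenever the expected spectral distributions converge
weakly, the limits satisfy (\ref{stability}) with $\sigma^2$ in place of $2d$, by the same
proof. Taking regular graphs whose girth tends to infinity, we see that the density of
states of the Anderson model on a regular tree also determines $\mu$.

In dimension one, if $\int\log(1+|v|)\,\mu(dv)<\infty$, then the Lyapunov exponent is given
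by the Thouless formula $\gamma(E)=\int\log|E-E'|\,\nu(dE')$, see \cite{cl}. The Poisson
integral of $\gamma$ is the logarithmic potential of $\nu$ in the upper half-plane, whose
gradient gives the Stieltjes transform of $\nu$. So by Theorem \ref{thmwhole}, the function
$\gamma$ on $\R$ determines $\mu$ as well.

The unitary map $\psi(x)\mapsto(-1)^x\psi(x)$ turns $4-H$ into the Anderson Hamiltonian on
$\Z$ with potential $-V$. Hence Theorem \ref{thmedge} has a counterpart at the top of the
spectrum, for laws whose support has an isolated maximum. A finitely supported law is thus
determined, among such laws, by either end of its spectrum.\\

We finally point out what is not proved here. Theorem \ref{thmedge} compares two laws
which both belong to $\mathscr{A}$, and we have not shown that membership of $\mathscr{A}$
can itself be read from the Lifshitz tail. Problem P' also remains open for laws such as
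the uniform distribution, for which Lemma \ref{contraction} is not available, and in
dimension $d\ge2$.

\end{document}
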